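\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}

\title[Real rank zero and stable rank one by generic perturbation]{Real rank zero and stable rank one for tracially complete C*-algebras by generic perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Evington and Tikuisis that CPoU implies real rank zero and stable rank one for factorial tracially complete C$^*$-algebras. Both conclusions follow from one fact: after adding a generic self-adjoint element, any element of such an algebra has a unitary polar form. The proof starts from the definition of CPoU and otherwise uses only textbook results.
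\end{abstract}

\maketitle

\section*{Introduction}

Rieffel's stable rank (\cite{Rieffel}) and Brown and Pedersen's real rank (\cite{BP}) extend covering dimension to C$^*$-algebras. Their lowest values say that invertibility can be reached by a small perturbation. A unital C$^*$-algebra has \emph{stable rank one} when each element is a norm limit of invertibles, and \emph{real rank zero} when each self-adjoint element is a norm limit of self-adjoint invertibles.

A finite von Neumann algebra has both properties for the same reason. Each element can be written as $a=u|a|$ with $u$ unitary, and $u$ can be taken self-adjoint if $a$ is. The required perturbation is then $a+\e u=u(|a|+\e)$.

This paper carries that argument over to the \emph{tracially complete C$^*$-algebras} of \cite{TC}. These are modelled on Ozawa's uniform tracial completions (\cite{Ozawa}), and consist of a C$^*$-algebra $\M$ and a set of traces $X$ for which the unit ball of $\M$ is complete in the uniform 2-norm. The relevant regularity hypothesis is the existence of \emph{complemented partitions of unity} (CPoU), which originates in \cite{CETWW}. It holds, for example, for the uniform tracial completion of a unital $\mathcal Z$-stable C$^*$-algebra with a trace (\cite[Theorem~1.4]{TC}). Our aim is a simple proof of the following result.

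\begin{introtheorem}[{Evington--Tikuisis, \cite[Theorems~A and~B]{ET}}]\label{thm:main}
If a factorial tracially complete C$^*$-algebra $(\M,X)$ has CPoU, then $\M$ has real rank zero and stable rank one.
\end{introtheorem}

In \cite{ET}, the two conclusions are proved separately. Each proof glues a quantitative 2-norm perturbation lemma over $X$ and then iterates the outcome while keeping control in operator norm. One iteration produces projections in hereditary subalgebras. The other produces an infinite product of unitaries, and it starts from the results in \cite{TC} on the stable rank and the unitaries of the ultrapower $\M^\omega$.

There has been related work since. In their study of completed diagonals, Elliott and Niu pass from 2-norm approximation to real rank zero by a summable construction of projections (\cite[Lemma~8.3]{EN26}). Real rank zero also enters the characterisations of regularity in \cite{EHSSTW}. Once it is known, stable rank one follows from cancellation of projections, but that route needs the comparison theory of \cite[Section~7]{TC}. Closest in method to the present paper is the work of Jekel, Ryder and White (\cite{JRW}), who obtain both properties for selfless W$^*$-bundles by combining free probability with Baire category arguments. W$^*$-bundles correspond to Bauer simplices of traces, so their results do not contain Theorem~\ref{thm:main}.

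We deduce both halves of Theorem~\ref{thm:main} from one stronger statement.

\begin{introtheorem}\label{thm:generic}
Suppose that $(\M,X)$ is a factorial tracially complete C$^*$-algebra with CPoU, and fix $a\in\M$. For all $h$ in a norm-dense $G_\delta$ subset of $\M_{sa}$, there is a unitary $u\in\M$ with $a+h=u|a+h|$. If $a$ is self-adjoint, then so is $u$.
\end{introtheorem}

The proof is a pigeonhole argument. Eigenspaces for different eigenvalues are linearly independent, whether or not the operator is normal. So, given $n$ small real numbers $t_1,\dots,t_n$ and a trace, one of the elements $a+t_j$ has a kernel of trace at most $1/n$. This is exactly the kind of input that CPoU accepts, and it returns a small self-adjoint $h$ such that the kernel of $a+h$ is small for all traces at once. Having a uniformly small kernel is an open condition in the \emph{operator norm}. Baire's theorem in the Banach space $\M_{sa}$ therefore removes the kernel altogether. For an element $b$ without kernel, $b(|b|+\delta)^{-1}$ converges in the uniform 2-norm to the unitary we want.

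Thus CPoU is used once, and tracial completeness is used once. There is no sequence of corrections to be controlled in two norms simultaneously, and we need no 2-norm stability lemmas, no comparison of projections and no structure theory for $\M^\omega$. Sections~\ref{sec:nullity} and~\ref{sec:ranks} contain the whole proof.

Several of the ideas have precedents. Besides its use in \cite{JRW}, Baire category underlies Lindenstrauss's construction of small boundaries (\cite{Lindenstrauss}), and Phillips uses it to remove atoms from spectral measures for a single trace (\cite[Section~2]{Phillips}). For self-adjoint elements, our way of measuring kernels is the one in Elliott and Niu's Property~(S) (\cite{EN25}). It is related to Fu and Lin's tracial oscillation (\cite{FL}; see \cite[Section~3]{Fu}). What we add is the observation that counting eigenspaces gives the required norm density directly from the definition of CPoU, for arbitrary and self-adjoint elements together.

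With one more lemma, the method also applies without CPoU or factoriality.

\begin{introtheorem}\label{thm:ultra}
For any tracially complete C$^*$-algebra $(\M,X)$, the algebra $\M$ has stable rank one if and only if $\M^\omega$ does. The same holds for real rank zero.
\end{introtheorem}

The real rank half should be compared with \cite[Lemma~8.3]{EN26} and with \cite{EHSSTW}. Theorem~\ref{thm:ultra} plays no part in the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}

\subsection{Notation}
A \emph{trace} is a tracial state, and $T(A)$ is the set of traces on a unital C$^*$-algebra $A$, with the weak$^*$ topology. We write $A_{sa}$ for the self-adjoint part of $A$ and $|a|=(a^*a)^{1/2}$. The GNS representation of $\tau\in T(A)$ is $\pi_\tau$, and the induced normal trace on $\pi_\tau(A)''$ is again called $\tau$.

Projections $p,q$ in a von Neumann algebra satisfy Kaplansky's formula $p\vee q-q\sim p-p\wedge q$ (\cite[Proposition~V.1.6]{Takesaki}). Hence, for any trace $\tau$,
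\begin{equation}\label{eq:Kaplansky}
\tau(p)=\tau(p\wedge q)+\tau(p\vee q-q).
\end{equation}

\subsection{Tracially complete C*-algebras}
For non-empty $X\subseteq T(A)$, put $\|a\|_{2,X}=\sup_{\tau\in X}\tau(a^*a)^{1/2}$. We have $\|a^*\|_{2,X}=\|a\|_{2,X}\leq\|a\|$ and $\|abc\|_{2,X}\leq\|a\|\|b\|_{2,X}\|c\|$. In particular, adjoints and products pass to $\|\cdot\|_{2,X}$-limits of norm-bounded nets.

\begin{definition}[{\cite[Definition~3.4]{TC}}]
Let $\M$ be a unital C$^*$-algebra and let $X\subseteq T(\M)$ be non-empty, compact and convex. The pair $(\M,X)$ is \emph{tracially complete} if $\|\cdot\|_{2,X}$ is a norm in which the set of contractions of $\M$ is complete. It is \emph{factorial} if, in addition, $X$ is a face of $T(\M)$.
\end{definition}

\subsection{Ultrapowers}
Fix a free ultrafilter $\omega$ on $\N$. The C$^*$-algebra $\M^\omega$ is the quotient of $\ell^\infty(\M)$ by the ideal of sequences $(x_m)$ with $\lim_{m\to\omega}\|x_m\|_{2,X}=0$. It contains $\M$ as the constant sequences. Any sequence $(\tau_m)$ in $X$ gives a trace $(x_m)\mapsto\lim_{m\to\omega}\tau_m(x_m)$ on $\M^\omega$, and $X^\omega$ is the weak$^*$ closure of the set of these traces. If $x\in\M^\omega$ is represented by a sequence $(x_m)$ of positive elements, then choosing $\tau_m$ to maximise $\tau(x_m)$ shows that
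\begin{equation}\label{eq:limit}
\lim_{m\to\omega}\,\sup_{\tau\in X}\tau(x_m)\leq\sup_{\sigma\in X^\omega}\sigma(x).
\end{equation}

\subsection{Complemented partitions of unity}
The following definition is all that we use about CPoU.

\begin{definition}[{\cite[Definition~6.1]{TC}}]\label{def:CPoU}
A factorial tracially complete C$^*$-algebra $(\M,X)$ has \emph{CPoU} if the following holds. Whenever $S\subseteq\M$ is $\|\cdot\|_{2,X}$-separable, $b_1,\dots,b_n\in\M$ are positive, and $\gamma>\sup_{\tau\in X}\min_j\tau(b_j)$, one can find pairwise orthogonal projections $e_1,\dots,e_n\in\M^\omega$ which commute with $S$, have sum $1$, and satisfy
\begin{equation}
\sigma(b_je_j)\leq\gamma\,\sigma(e_j)\qquad(\sigma\in X^\omega,\ 1\leq j\leq n).
\end{equation}
\end{definition}

\section{Small kernels}\label{sec:nullity}

From now on, $(\M,X)$ is a tracially complete C$^*$-algebra. This section shows that, under CPoU, a small self-adjoint perturbation makes the kernel of any element uniformly small. We measure kernels as follows.

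\begin{definition}
For an element $a$ of a unital C$^*$-algebra and $\delta>0$, set $k_\delta(a)=\delta(|a|+\delta)^{-1}$. The \emph{nullity} of $a\in\M$ is
\begin{equation}
\nu(a)=\inf_{\delta>0}\,\sup_{\tau\in X}\tau(k_\delta(a)).
\end{equation}
\end{definition}

As an infimum of norm-continuous functions, $\nu$ is upper semicontinuous: each set $\{a\in\M:\nu(a)<\eta\}$ is norm-open.

The $k_\delta(a)$ are positive contractions which decrease as $\delta\downarrow0$. By the spectral theorem, $\pi_\tau(k_\delta(a))$ converges strongly to the projection onto $\ker\pi_\tau(a)$. Writing $\nu_\tau(a)$ for the trace of this projection, we have
\begin{equation}\label{eq:decrease}
\tau(k_\delta(a))\downarrow\nu_\tau(a)\quad\text{as }\delta\downarrow0\qquad(\tau\in X).
\end{equation}

The von Neumann algebraic input is the familiar bound on the total dimension of the eigenspaces of an operator.

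\begin{lemma}\label{lem:eigen}
Let $M\subseteq B(H)$ be a von Neumann algebra with a trace $\tau$, let $a\in M$, and let $t_1,\dots,t_n\in\C$ be distinct. If $p_j\in M$ is the projection onto $\ker(a+t_j)$, then $\sum_{j=1}^n\tau(p_j)\leq1$.
\end{lemma}

\begin{proof}
Put $q_0=0$ and $q_j=p_1\vee\dots\vee p_j$. The operator $\prod_{i<j}(a+t_i)$ vanishes on $q_{j-1}H$, and it acts on $p_jH$ as the non-zero scalar $\prod_{i<j}(t_i-t_j)$. Thus $p_j\wedge q_{j-1}=0$, and \eqref{eq:Kaplansky} gives $\tau(p_j)=\tau(q_j)-\tau(q_{j-1})$. These terms sum to $\tau(q_n)\leq1$.
\end{proof}

So at each trace, one of the scalars $t_j$ is a good perturbation. CPoU lets the choice of scalar depend on the trace.

\begin{proposition}\label{prop:dense}
Assume that $(\M,X)$ is factorial and has CPoU. For any $a\in\M$ and $\e,\eta>0$, there is $h\in\M_{sa}$ with $\|h\|\leq\e$ and $\nu(a+h)<\eta$.
\end{proposition}

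\begin{proof}
Choose $n\in\N$ with $3/n<\eta$, and distinct $t_1,\dots,t_n\in[0,\e]$. Lemma~\ref{lem:eigen}, applied in $\pi_\tau(\M)''$, gives $\sum_j\nu_\tau(a+t_j)\leq1$ for each $\tau\in X$. By \eqref{eq:decrease}, the open sets
\begin{equation}
\Big\{\tau\in X:\sum_{j=1}^n\tau(k_\delta(a+t_j))<2\Big\}
\end{equation}
increase as $\delta\downarrow0$ and cover $X$. By compactness, one of them equals $X$. Fix such a $\delta$ and set $b_j=k_\delta(a+t_j)$. Then $\sup_{\tau\in X}\min_j\tau(b_j)\leq2/n$.

Let $e_1,\dots,e_n\in\M^\omega$ be given by Definition~\ref{def:CPoU} with $S=\{a,a^*\}$ and $\gamma=3/n$, and put $z=\sum_jt_je_j$. Then $a+z=\sum_j(a+t_j)e_j$. As the $e_j$ are orthogonal projections with sum $1$ which commute with $a$ and $a^*$, it follows that $k_\delta(a+z)=\sum_jb_je_j$. Therefore
\begin{equation}\label{eq:glued}
\sigma(k_\delta(a+z))=\sum_{j=1}^n\sigma(b_je_j)\leq\frac3n\sum_{j=1}^n\sigma(e_j)=\frac3n\qquad(\sigma\in X^\omega).
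\end{equation}

Since $z$ is self-adjoint and $\|z\|\leq\e$, it lifts to a sequence $(h_m)$ in $\M_{sa}$ with $\|h_m\|\leq\e$. The sequence $(k_\delta(a+h_m))$ represents $k_\delta(a+z)$. By \eqref{eq:limit} and \eqref{eq:glued}, some $m$ satisfies $\sup_{\tau\in X}\tau(k_\delta(a+h_m))<\eta$. Take $h=h_m$.
\end{proof}

\section{Real rank zero and stable rank one}\label{sec:ranks}

Elements of nullity zero have a polar decomposition inside $\M$, given by the same formula as in a von Neumann algebra. This is where tracial completeness enters.

\begin{lemma}\label{lem:polar}
If $b\in\M$ and $\nu(b)=0$, then $b=u|b|$ for a unitary $u\in\M$, which is self-adjoint if $b$ is.
\end{lemma}

\begin{proof}
Write $k_\delta=k_\delta(b)$. Since $\nu(b)=0$, we have $\|k_\delta\|_{2,X}^2\leq\sup_{\tau\in X}\tau(k_\delta)\to0$ as $\delta\downarrow0$. Put $u_\delta=b(|b|+\delta)^{-1}$. From $|b|(|b|+\delta)^{-1}=1-k_\delta$, we get
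\begin{equation}\label{eq:polar}
u_\delta^*u_\delta=(1-k_\delta)^2\quad\text{and}\quad(u_\delta-u_{\delta'})^*(u_\delta-u_{\delta'})=(k_\delta-k_{\delta'})^2.
\end{equation}
So the $u_\delta$ are contractions, and $\|u_\delta-u_{\delta'}\|_{2,X}=\|k_\delta-k_{\delta'}\|_{2,X}\to0$ as $\delta,\delta'\downarrow0$. Let $u\in\M$ be their $\|\cdot\|_{2,X}$-limit.

Letting $\delta\downarrow0$ in $b=u_\delta(|b|+\delta)$ and in the first identity of \eqref{eq:polar} gives $b=u|b|$ and $u^*u=1$. Every trace vanishes on the projection $1-uu^*$, so $\|1-uu^*\|_{2,X}=0$ and $u$ is unitary. If $b$ is self-adjoint, then so is each $u_\delta$, and hence so is $u$.
\end{proof}

Baire's theorem now supplies plenty of such elements.

\begin{theorem}[Theorem~\ref{thm:generic}]\label{thm:generic-body}
Assume that $(\M,X)$ is factorial and has CPoU, and let $a\in\M$. Then $G=\{h\in\M_{sa}:\nu(a+h)=0\}$ is a norm-dense $G_\delta$ subset of $\M_{sa}$. For each $h\in G$, we have $a+h=u|a+h|$ for a unitary $u\in\M$, which is self-adjoint if $a$ is.
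\end{theorem}

\begin{proof}
The set $U_n=\{h\in\M_{sa}:\nu(a+h)<1/n\}$ is norm-open, because $\nu$ is upper semicontinuous. It is norm-dense by Proposition~\ref{prop:dense}, applied to $a+h_0$ for an arbitrary $h_0\in\M_{sa}$. By the Baire category theorem, $G=\bigcap_nU_n$ is dense in the real Banach space $\M_{sa}$. The last assertion is Lemma~\ref{lem:polar}.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:main}]
If $(\M,X)$ is factorial and has CPoU, then $\M$ has real rank zero and stable rank one.
\end{theorem}

\begin{proof}
Given $a\in\M$ and $\e>0$, take $h$ and $u$ as in Theorem~\ref{thm:generic-body}, with $\|h\|<\e$. The element
\begin{equation}
a+h+\e u=u(|a+h|+\e)
\end{equation}
is invertible, lies within $2\e$ of $a$, and is self-adjoint if $a$ is.
\end{proof}

\section{Applications}

Evington and Tikuisis apply Theorem~\ref{thm:main} to the trace problem and to the Cuntz semigroup in \cite[Section~4]{ET}. Those deductions use the theorem only through its statement, and we do not repeat them. Instead we prove Theorem~\ref{thm:ultra}, so $(\M,X)$ is now an arbitrary tracially complete C$^*$-algebra.

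The substitute for Proposition~\ref{prop:dense} is that a perturbation which is small in 2-norm can be truncated to one which is small in norm, at little cost in nullity.

\begin{lemma}\label{lem:truncate}
For $a,b\in\M$ and $\e>0$, there is $c\in\M$, self-adjoint if $a$ and $b$ are, with
\begin{equation}
\|c-a\|\leq\e\quad\text{and}\quad\nu(c)\leq\nu(b)+\e^{-2}\|b-a\|_{2,X}^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $d=b-a$ and $c=a+df(|d|)$, where $f(t)=\e/\max(t,\e)$. Then $\|c-a\|\leq\e$, and $c$ is self-adjoint if $a$ and $b$ are. Write $C=\nu(b)+\e^{-2}\|d\|_{2,X}^2$.

Fix $\tau\in X$. Let $p$ be the projection onto $\ker\pi_\tau(c)$, and let $q=\chi_{[0,\e]}(\pi_\tau(|d|))$. Since $\pi_\tau(c)q=\pi_\tau(b)q$, the range of $p\wedge q$ lies in $\ker\pi_\tau(b)$. Also $1-q\leq\e^{-2}\pi_\tau(d^*d)$. By \eqref{eq:Kaplansky},
\begin{equation}
\nu_\tau(c)\leq\tau(p\wedge q)+\tau(1-q)\leq\nu_\tau(b)+\e^{-2}\tau(d^*d)\leq C.
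\end{equation}
So for any $C'>C$, the open sets $\{\tau\in X:\tau(k_\delta(c))<C'\}$ increase to $X$ as $\delta\downarrow0$. By compactness one of them is $X$, whence $\nu(c)\leq C'$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:ultra}]
The algebra $\M$ has stable rank one (respectively, real rank zero) if and only if $\M^\omega$ does.
\end{theorem}

\begin{proof}
Let $(E,F)$ be $(\M,\M^\omega)$ for stable rank one, and $(\M_{sa},(\M^\omega)_{sa})$ for real rank zero. In either case, the elements of $F$ are those represented by bounded sequences in $E$.

Suppose that the invertible elements of $F$ are dense in $F$. Let $a\in E$ and $\e,\eta>0$. Choose an invertible $b\in F$ with $\|b-a\|<\e\sqrt\eta$, and then $\delta>0$ with $\|k_\delta(b)\|<\eta$. Lift $b$ to a bounded sequence $(b_m)$ in $E$. Since $\lim_{m\to\omega}\|x_m\|_{2,X}\leq\|x\|$ whenever $(x_m)$ represents $x$, some $m$ satisfies
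\begin{equation}
\|b_m-a\|_{2,X}<\e\sqrt\eta\quad\text{and}\quad\nu(b_m)\leq\|k_\delta(b_m)\|_{2,X}<\eta.
\end{equation}
Lemma~\ref{lem:truncate} gives $c\in E$ with $\|c-a\|\leq\e$ and $\nu(c)<2\eta$. Thus each open set $\{c\in E:\nu(c)<1/n\}$ is dense in $E$. By Baire's theorem, so is $\{c\in E:\nu(c)=0\}$. By Lemma~\ref{lem:polar}, each $c$ in this set has the form $u|c|$ for a unitary $u\in E$, and so is the limit of the invertible elements $c+tu\in E$ as $t\downarrow0$.

Conversely, suppose that the invertible elements of $E$ are dense in $E$. Given a bounded sequence $(a_m)$ in $E$ and $\e>0$, choose invertibles $b_m\in E$ with $\|b_m-a_m\|\leq\e$. The elements $c_m=b_m|b_m|^{-1}(|b_m|+\e)$ lie in $E$ and satisfy $\|c_m-a_m\|\leq2\e$ and $\|c_m^{-1}\|\leq1/\e$. Hence $(c_m)$ represents an invertible element of $F$ within $2\e$ of the class of $(a_m)$.
\end{proof}

\end{document}
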